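\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lie}{\pounds}
\begin{document}
\title{Imploding gravitational waves in the third approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gravitational wave falling into flat space is followed to the third order in its amplitude. If the linear wave has finitely many multipoles, of either parity and with no symmetry assumed, it always leaves a tail, which no radiation added at higher orders can cancel. The Schwarzschild field that Bonnor and Piper found in the second approximation is therefore lost in the third, for every wave form. For their quadrupole wave the tail of multipole order six is obtained in closed form.
\end{abstract}

\section{Introduction}

Bonnor and Piper [1], prompted by the numerical work of Abrahams and Evans [2], studied an axially symmetric quadrupole pulse falling into flat space. In the second approximation the field behind the pulse is that of Schwarzschild. They inferred that a black hole remains however weak the pulse may be, and thought it unlikely that higher approximations would alter this. Such a solution would pass from one stationary state to another by a burst of pure radiation of finite duration. Whether that can happen is an old question [3] [4].

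Here we settle the question in the third approximation, for every incoming wave with finitely many multipoles. If $L$ is the highest multipole order in the linear wave, the third-order field always has a tail of multipole order $3L$. It follows that the field behind a pulse is never stationary. No symmetry is assumed, and arbitrary radiation may be added in the higher approximations.

Tails caused by a mass already present have long been known [5] [6] [7]. Without such a mass there is none in the quadrupole--quadrupole solution [7] on which [1] rests. Blanchet and Damour [8] [9] showed that in harmonic coordinates the only non-local quadratic integrals come from the $r^{-2}$ part of the source. The closest work is that of Rostworowski [10], on axially symmetric waves without twist. He showed that second-order tails cancel for multipole orders 2 and 4, and found a third-order tail numerically for a Gaussian quadrupole profile, leaving its amplitude uncalculated. Luk and Oh [11] have related tails to the higher terms of the expansion at null infinity for a large class of wave equations. We know of no earlier proof that the third-order gravitational tail is present for every wave form, and of no earlier formula for its amplitude.

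Section 2 fixes the metric and Section 3 gives a test for tails. Sections 4, 5 and 6 treat the first three approximations, and Section 7 discusses the result. The Appendix contains an independent calculation for the wave of [1].

\section{The metric}

We use Bondi--Sachs coordinates $(v,r,\theta,\phi)$ with an advanced time $v$ [3] [12]. Thus $g_{rr}=g_{r\theta}=g_{r\phi}=0$, and the angular metric has determinant $r^4\sin^2\theta$. With axial symmetry and no twist this gives the metric of [1],
\[
ds^2=-r^2(B\,d\theta^2+B^{-1}\sin^2\theta\,d\phi^2)+D\,dv^2+2F\,dr\,dv+2rG\,d\theta\,dv, \tag{1}
\]
but we impose these restrictions only in the Appendix.

The metric has the flat form $g_0$ for $v\le v_1$ and tends to it as $r\to\infty$. Its coefficients are power series in $1/r$, smooth in $v$ and the angles. The series need not converge. The relative $r^{-1}$ term of the angular metric is the \emph{radiation field}. It can be prescribed freely and then determines the whole series. Once the angular metric is known, the other components follow by integration in $r$ [3] [12].

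We describe tensors by their components in the coordinates $t=v-r$, $\mathbf x=r\mathbf n$, where $\mathbf n$ is the unit radial vector. The part of a field with multipole order $l$ is the part that transforms under rotations like the harmonics $Y_l$.

A field \emph{terminates} on an interval of $v$ if each of its multipole parts is there a finite sum of powers of $r$. Otherwise it has a \emph{tail}. Termination is preserved by differentiation, and by multiplication by a terminating field with finitely many multipoles.

\section{The approximation method}

Put $g=g_0+\lambda g_1+\lambda^2g_2+\lambda^3g_3+\cdots$. This expansion too may be formal, so our results apply to any family of exact solutions which is smooth in $\lambda$ and $1/r$. Expanding the Einstein tensor density gives
\[
\begin{gathered}
\E_1(g_1)=0,\qquad \E_1(g_2)=-\E_2(g_1,g_1),\\
\E_1(g_3)=-2\E_2(g_1,g_2)-\E_3(g_1,g_1,g_1).
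\end{gathered} \tag{2}
\]
The $\E_p$ are symmetric multilinear differential operators with constant coefficients, and $\E_1$ is self-adjoint. The radiation fields of $g_2$ and $g_3$ are left arbitrary.

Consider first the scalar equation $\Box\Phi=S$, where $\Box=\nabla^2-\partial_t^2$. Let
\[
\Phi=\sum_n\Phi_n(v)r^{-n}Y_l,\qquad S=\sum_nS_n(v)r^{-n-2}Y_l,
\]
where $Y_l$ is normalised, both series vanish for $v\le v_1$, and $S$ terminates. The equation reads
\[
(n+l)(n-l-1)\Phi_n-2n\dot\Phi_{n+1}=S_n. \tag{3}
\]
As in [10], we solve (3) downwards. Set $\tilde\Phi_n=0$ for large $n$, and use (3) to define $\tilde\Phi_n$ for all $n\ge l+2$. For $n\le l+1$ put $\tilde\Phi_n=\Phi_n$. Only the equation with $n=l+1$ can fail, so
\[
\Box\tilde\Phi=S-P(v)\,r^{-l-3}Y_l \tag{4}
\]
for some function $P$. Applying (3) to $\Phi-\tilde\Phi$, we find for $n\ge l+2$
\[
\Phi_n-\tilde\Phi_n=c_n\int_{v_1}^v(v-v')^{n-l-2}P(v')\,dv',\qquad c_n\ne0. \tag{5}
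\]
If $\Phi$ terminates near $v=v_*$, all sufficiently high moments of $P$ on $[v_1,v_*]$ vanish. Then $P=0$ on that interval, by the Weierstrass approximation theorem. Hence:

\smallskip
(I) \emph{If $\Phi$ terminates near $v_*$, it terminates for all $v\le v_*$, and there $\Phi=\tilde\Phi$.}
\smallskip

The function $P$ can be found from a residue. Expanding each function of $v=t+r$ in powers of $r$ turns a terminating multipole into a formal Laurent series in $r$. Call such a series \emph{regular} if it is a Taylor series in $\mathbf x$. For a series $X$ of compact support in $t$, let $\langle X\rangle$ be its $r^{-3}$ coefficient, integrated over $t$ and the sphere. This is the residue of $\int X\,r^2\,d\Omega\,dt$. It vanishes on derivatives, so we may integrate by parts.

For any $\Theta_0(t)$ of compact support there is a regular formal solution $\Theta=(\Theta_0r^l+\cdots)\bar Y_l$ of $\Box\Theta=0$. From (4),
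\[
\langle\Theta S\rangle=\int P\,\Theta_0\,dt. \tag{6}
\]
Thus $\Phi$ terminates if $\langle\Theta S\rangle=0$ for all these $\Theta$.

Now let $\mathcal R$ be the linearised Riemann operator. The Bianchi identities give $\Box\mathcal R=\mathcal D\E_1$, where $\mathcal D$ has constant coefficients. If $\E_1(g_p)=T$ with $T$ terminating, each component of $\mathcal R(g_p)$ therefore obeys an equation of the kind just studied.

In Bondi coordinates the trace-free part of $\mathcal R_{rArB}$ (with $A,B$ angular) is obtained, up to a constant factor, by multiplying the relative $r^{-n}$ term of the trace-free angular metric by $n(n-1)$. The trace is fixed by lower approximations, and the other components by radial integration. So, when the lower approximations terminate, $g_p$ terminates exactly when $\mathcal R(g_p)$ does. In particular (I) holds for each multipole part of $g_p$.

Following Wald [13], we take adjoints: $\E_1\mathcal D^\dagger=\mathcal R^\dagger\Box$. Applied to $\Theta$ times a constant tensor, $\mathcal D^\dagger$ thus gives a regular solution $\Xi$ of $\E_1(\Xi)=0$. With (6) this yields our test:

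\smallskip
(II) \emph{$g_p$ terminates if $\langle\Xi\cdot T\rangle=0$ for every regular solution $\Xi$ of $\E_1(\Xi)=0$ with compact support in $t$.}

\section{The linear approximation}

We suppose that $g_1\neq0$ has finitely many multipoles, the highest being of order $L$. Orders 0 and 1 are absent, because the field is initially flat. Each multipole has a mass moment and a current moment, which are smooth functions of $v$ vanishing for $v\le v_1$. Let $v_0$ be the infimum of the times at which the moments of order $L$ are not both zero.

We use the standard form of these waves [14] [15], with time reversed. Up to a gauge term $\Lie_\xi g_0$, every component of $g_1$ is a finite sum of derivatives of expressions
\[
M(t+r)/r, \tag{7}
\]
where $M$ is a component of a moment. The vector $\xi$ terminates, since logarithms enter it only through the mass and momentum ([15], eq.~(11)). The most singular power of $r$ in $g_1$ is $r^{-L-1}$.

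The wave of [1] has $L=2$ and
\[
B=1+\tfrac12\lambda\sin^2\theta\,(\ddot h\,r^{-1}+h\,r^{-3})+O(\lambda^2), \tag{8}
\]
where $h(v)$ vanishes outside $v_1<v<v_2$.

\section{The second approximation}

Let $H$ and $\tilde H$ be two linear waves of the kind described in Section 4, and let $\Xi$ be as in (II). We claim that
\[
\langle\Xi\cdot\E_2(H,\tilde H)\rangle=0. \tag{9}
\]
Covariance gives $2\E_2(\Lie_\xi g_0,\tilde H)=-\E_1(\Lie_\xi\tilde H)$, whose residue against $\Xi$ is zero. So gauge terms may be dropped, and we need consider only derivatives of (7). Write
\[
\frac{M(t+r)}r=\frac{M(t+r)-M(t-r)}{2r}+\frac{M(t+r)+M(t-r)}{2r}.
\]
The first part is regular. The second is $O(r^{-1})$, and is odd under $(r,\mathbf n)\to(-r,-\mathbf n)$. This operation fixes $\mathbf x$, so it commutes with derivatives and leaves regular series unchanged.

The $r^{-3}$ coefficient of an even series has zero mean over the sphere. Hence only terms with one odd factor and two regular ones can contribute to (9). In such a term we integrate by parts until the odd factor is undifferentiated. What remains is $O(r^{-1})$ and has no residue. This proves (9), and by (II):

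\smallskip
(III) \emph{The second approximation terminates, whatever its radiation field.}
\smallskip

This is the counterpart in Bondi coordinates of the result of [8], from which the shifting of derivatives is borrowed. We need it for the following consequence.

Suppose that $g_2$ is changed by a linear wave $H$. Only the multipoles of $H$ up to order $4L$ affect the part of $g_3$ of order $3L$. Apply (III) to the linear waves $g_1+H$, $g_1$ and $H$, and subtract. This gives a terminating solution of the third equation (2) with the source $-2\E_2(g_1,H)$. Therefore:

\smallskip
(IV) \emph{Whether the part of $g_3$ of multipole order $3L$ has a tail does not depend on the radiation fields of $g_2$ and $g_3$.}
\smallskip

The multipoles of $g_2$ above order $2L$ have no source and form a linear wave. By (IV) we may discard them.

The downward solution of (3) also bounds the singularity at $r=0$. For $p=2,3$ the source in (2) is no more singular than $r^{-p(L+1)-2}$. For multipole orders up to $pL$, the components of $\mathcal R(g_p)$ contain only harmonics with $l\le pL+2$. So a terminating part of $g_p$ of such an order is no more singular than
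\[
r^{-p(L+1)}. \tag{10}
\]

\section{The third approximation}

Assume that the part of $g_3$ of multipole order $3L$ terminates near some $v_*>v_0$. We shall obtain a contradiction. By (I) this part terminates for all $v\le v_*$, so for $t<v_*$ we can expand everything in Laurent series in $r$.

Choose Cartesian axes. From $g_1$, $g_2$ and this part of $g_3$, keep only the terms of weight $L$, $2L$ and $3L$ under rotations about the $z$ axis. Weights add in products, and these are the highest that occur. The terms kept therefore satisfy (2) by themselves, and define a complex vacuum metric to order $\lambda^3$. They are annihilated by the raising operator of the rotation group, which is thus a Killing vector. In the coordinates
\[
\rho=x+iy,\qquad \sigma=-r^2/2\rho,\qquad \varphi=iz/\rho
\]
this vector is $\partial_\varphi$, and $g_0=dt^2+2\,d\rho\,d\sigma+\rho^2d\varphi^2$.

Put $m=L+\frac12\ge\frac52$. Refer components to the frame
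\[
dt,\qquad (\sigma/\rho)^{1/2}d\rho,\qquad (\rho/\sigma)^{1/2}d\sigma,\qquad \rho\,d\varphi .
\]
By (10), the terms of order $\lambda^p$ are functions of $t$ multiplied by
\[
\rho^{-p/2}\sigma^{-pm}(\rho\sigma)^{j/2},\qquad j=0,1,2,\dots \tag{11}
\]
We call $j$ the \emph{level}. Levels add in products, and a $t$ derivative in the field equations raises the level by one. We shall need only $j\le2$.

\medskip\noindent\emph{The reduced equations.}
We use the standard reduction by a Killing vector [16]. Write the metric as $N^{-1}\tilde g+N(d\varphi+\mathcal A)^2$, and let $\omega$ be the twist potential. At each order the twist form is closed and has the non-zero weight $pL+2$, so $\omega$ exists without logarithms. Put
\[
N=e^{2\psi}\operatorname{sech}2\eta,\qquad \omega=e^{2\psi}\tanh2\eta,
\]
absorbing a factor $i$ in $\omega$ if necessary. The vacuum equations then say that $X=(\psi,\eta)$ is a harmonic map into the metric $\cosh^22\eta\,d\psi^2+d\eta^2$, and that $\tilde R_{ab}=2\,\partial_aX\cdot\partial_bX$.

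We next transform $\tilde g$ to the form
\[
\tilde g=\rho^2(2\,d\rho\,d\sigma+n\,d\rho^2)+W^2(dt+b\,d\rho)^2. \tag{12}
\]
At each order, the conditions on $\tilde g_{\sigma\sigma}$, $\tilde g_{\sigma t}$ and $\tilde g_{\rho\sigma}$ determine $\xi^\rho$, $\xi^t$ and $\xi^\sigma$ in turn by an integration in $\sigma$. For $j\le2$ the powers of $\sigma$ in the integrands are at most $1-m<-1$. So no logarithm appears, and (11) is preserved.

In this calculation a prime means $\partial_\sigma$, a dot $\partial_t$, and $\mathsf D=\partial_\rho-b\,\partial_t$. The $\sigma\sigma$ and $\sigma t$ Ricci equations and the mixed $tt$ Einstein equation for (12) are
\[
\begin{gathered}
W''=-2W\,X'\!\cdot X',\qquad (W^3b')'=4\rho^2W\,X'\!\cdot\dot X,\\
n''=4\,\mathsf DX\cdot X'-2\rho^2W^{-2}\dot X\cdot\dot X-2n\,X'\!\cdot X'-\tfrac32\rho^{-2}W^2b'^2 .
\end{gathered} \tag{13}
\]
The harmonic map equations are
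\[
\mathcal W(\cosh^22\eta,\psi)=0,\qquad
\mathcal W(1,\eta)=\sinh4\eta\,\big[W(2\mathsf D\psi-n\psi')\psi'+\rho^2\dot\psi^2/W\big], \tag{14}
\]
where
\[
\mathcal W(C,u)=[CW(\mathsf Du-nu')]'+(\mathsf D-\dot b)(CWu')+\rho^2\partial_t(C\dot u/W).
\]
Put $\psi=\log\rho+\chi$ and $W=\rho(1+w)$, and let subscripts denote the order in $\lambda$. The linear part of (14) is the operator
\[
\mathcal Lu=2\rho\,u'_\rho+u'+\rho\,\ddot u .
\]
Its first two terms send $\rho^a\sigma^c$ to $(2a+1)c\,\rho^a\sigma^{c-1}$, which vanishes for $a=-\frac12$. At third order this is level 2, and it is there that the obstruction arises. Integrations in $\sigma$ introduce no free functions, since all the powers of $\sigma$ concerned are negative.

\medskip\noindent\emph{First and second orders.}
At order $\lambda^p$ we write $[a,\hat a]$ for $\rho^{-p/2}\sigma^{-pm}(a+\rho\sigma\hat a)$. At first order $w_1=b_1=0$, $\mathcal L\chi_1=\mathcal L\eta_1=0$ and $n_1''=4\chi_1'/\rho$. Hence
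\[
\chi_1=\Big[Q,\frac{\ddot Q}{2m-2}\Big],\quad
\eta_1=\Big[R,\frac{\ddot R}{2m-2}\Big],\quad
n_1=-\frac{4\sigma}{(m-1)\rho}\Big[Q,\frac{\ddot Q}{2m-4}\Big], \tag{15}
\]
where $Q(t)$ and $R(t)$ are smooth complex functions vanishing for $t\le v_1$. We put $Z=(Q,R)$, with the bilinear product $Z\cdot Z=Q^2+R^2$.

The second-order equations are
\begin{align*}
w_2''&=-2(\chi_1'^2+\eta_1'^2), & b_2''&=4(\chi_1'\dot\chi_1+\eta_1'\dot\eta_1),\\
\mathcal L\chi_2&=(\rho n_1\chi_1'-w_2-4\eta_1^2)', & \mathcal L\eta_2&=(\rho n_1\eta_1')'+8\eta_1\chi_1',
\end{align*}
\[
n_2''=4\chi_2'/\rho+4(\chi_{1\rho}\chi_1'+\eta_{1\rho}\eta_1')-2(\dot\chi_1^2+\dot\eta_1^2).
\]
They admit free terms of level 1 in $\chi_2$ and $\eta_2$, with a corresponding term in $n_2$. These do not reach levels 0 and 2 at third order, and we omit them. The solution is
\[
w_2=[c,\hat c],\quad b_2=\sigma[d,0],\quad \chi_2=[f,\hat f],\quad \eta_2=[e,\hat e],\quad n_2=(\sigma/\rho)[k,\hat k],
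\]
with
\[
\begin{aligned}
c&=-\frac{m\,Z\cdot Z}{2m+1},\qquad \hat c=-\frac{Z\cdot\ddot Z}{2m-1},\qquad d=-\frac{2Z\cdot\dot Z}{2m-1},\\
f&=-\frac{3m(3m+1)}{(m-1)(2m+1)}Q^2+\frac{7m+4}{2m+1}R^2,\\
\hat f&=\frac{\ddot f+Z\cdot\ddot Z}{2m-1}+\frac{4Q\ddot Q}{m-2}-\frac{4R\ddot R}{m-1},\qquad e=-\frac{4(2m-1)}{m-1}QR,\\
\hat e&=\frac{2Q\ddot R}{(m-1)(2m-1)}-\frac{8\dot Q\dot R}{m-1}+\Big(\frac{2(4-m)}{(m-1)(m-2)}+\frac4{2m-1}\Big)R\ddot Q,\\
k&=\frac{Z\cdot Z-4f}{2m-1},\qquad
\hat k=-\frac{2\hat f}{m-1}-\frac{\dot Z\cdot\dot Z}{(m-1)(2m-1)}-\frac{Z\cdot\ddot Z}{2(m-1)^2(2m-1)} .
\end{aligned} \tag{16}
\]

\medskip\noindent\emph{Third order.}
Equations (14) become $\mathcal L\chi_3+S^\chi=0$ and $\mathcal L\eta_3+S^\eta=0$, where
\begin{align*}
S^\chi&=\mathcal N(\chi)+w_3'+8(\eta_1\eta_2)'+4\{(\rho\eta_1^2\chi_{1\rho})'+(\rho\eta_1^2\chi_1')_\rho+\rho\,\partial_t(\eta_1^2\dot\chi_1)\},\\
S^\eta&=\mathcal N(\eta)-8\eta_2\chi_1'-4\eta_1(2\chi_2'+2\rho\chi_{1\rho}\chi_1'+\rho\dot\chi_1^2),\\
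\mathcal N(u)&=(\rho w_2u_{1\rho})'+(\rho w_2u_1')_\rho-\rho\,\partial_t(w_2\dot u_1+b_2u_1')-\rho\,(b_2\dot u_1+n_1u_2'+n_2u_1')',
\end{align*}
and $w_3''=-4(\chi_1'\chi_2'+\eta_1'\eta_2')$. Write each of these three expressions as $\sigma^{-1}[S_0,S_2]$.

Let $(A,a,\hat a)$ stand for $(Q,f,\hat f)$ in $\mathcal N(\chi)$, and for $(R,e,\hat e)$ in $\mathcal N(\eta)$. Multiplying out gives
\begin{align*}
\mathcal N_0&=2mcA+\frac{24m^2}{m-1}Qa-3m^2kA,\\
\mathcal N_2&=(m-\tfrac12)\Big(\hat cA-\frac{c\ddot A}{m-1}\Big)-\partial_t(c\dot A)+(3m-1)\,d\,\dot A+m\,\partial_t(d\,A)\\
&\quad+(3m-1)\Big(\frac{4(2m-1)}{m-1}Q\hat a+\frac{4m\,\ddot Qa}{(m-1)(m-2)}-\tfrac12k\ddot A-m\hat kA\Big),\\
S^\chi_0&=\mathcal N_0+\frac{8m^2}{3m+1}(Qf+Re)-24mRe+8mQR^2,\\
S^\chi_2&=\mathcal N_2+\tfrac43\big(\ddot Qf+\ddot Re+(2m-1)(Q\hat f+R\hat e)\big)-4(3m-1)\Big(2R\hat e+\frac{\ddot Re}{m-1}\Big)\\
&\quad+\frac{2(2m-1)}{m-1}R(Q\ddot R-R\ddot Q)+4\,\partial_t(R^2\dot Q),\\
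S^\eta_0&=\mathcal N_0+8mQe+16mRf-4mQ^2R,\\
S^\eta_2&=\mathcal N_2+4\ddot Qe+8mQ\hat e+\frac{8m\ddot Rf}{m-1}+8(2m-1)R\hat f+\frac{2Q(R\ddot Q-mQ\ddot R)}{m-1}-4R\dot Q^2 .
\end{align*}

At third order $\mathcal L[a,\hat a]=\sigma^{-1}[6ma,\ddot a]$, from which $\hat a$ has dropped out. A solution of the form (11) therefore requires $S_2-\ddot S_0/6m=0$ in both equations. On substituting (16), the two conditions combine into one vector equation:
\[
\begin{aligned}
&\alpha_1(Z\cdot\ddot Z)Z+\alpha_2(\dot Z\cdot\dot Z)Z+\alpha_3\big[(Z\cdot Z)\ddot Z-(Z\cdot\ddot Z)Z\big]\\
&\qquad\qquad+(\nu-2)\alpha_3\big[(Z\cdot\dot Z)\dot Z-(\dot Z\cdot\dot Z)Z\big]=0 .
\end{aligned} \tag{17}
\]
Here, with $\Delta=56m^3+4m^2-30m+15$,
\[
\begin{gathered}
\alpha_1=-\frac{\Delta}{(m-1)^2(4m^2-1)},\qquad \alpha_2=\frac{2(28m^2+20m-1)}{(m-1)(4m^2-1)},\\
\alpha_3=\frac{(6m-1)(6m+5)}{2(m-1)(2m-1)},\qquad \nu=\frac6{2m+1}.
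\end{gathered}
\]
For quadrupoles ($m=\frac52$) the left side of (17) is
\[
\tfrac{14}9\big[15(Z\cdot Z)\ddot Z-25(Z\cdot\ddot Z)Z+23(\dot Z\cdot\dot Z)Z-15(Z\cdot\dot Z)\dot Z\big]. \tag{18}
\]
When $R=0$ this reduces to $\frac{28}9Q(4\dot Q^2-5Q\ddot Q)$. The Appendix recovers the same cubic expression by a different route.

\medskip\noindent\emph{Equation (17) cannot be satisfied.}
We first show that the axes can be chosen so that $Z\cdot Z$ is not identically zero for $t<v_*$. The linearised shear of the null direction $\partial_\sigma$ has the two helicity components $\chi_1'\pm i\eta_1'$. So $Q\pm iR$ are constant multiples of the amplitudes of the self-dual and anti-self-dual curvature. Neither constant is zero, since by (15) the curvature at level 0 vanishes when $Q=R=0$.

For a real wave these amplitudes are the highest-weight components of two complex conjugate trace-free tensors of rank $L$. The tensors vanish only when both moments do, so they are non-zero at some time $t<v_*$. For generic axes both components are then non-zero, and so is $Z\cdot Z=(Q+iR)(Q-iR)$.

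Take any maximal interval in $t<v_*$ on which $Z\cdot Z\ne0$, and let $t_0\ge v_1$ be its left end. On it write $Q\pm iR=e^{\ell\pm i\vartheta}$, with $\ell$ and $\vartheta$ complex. Equation (17) becomes
\[
\ddot\vartheta+\nu\dot\ell\dot\vartheta=0,\qquad \ddot\ell+\tau\dot\ell^2=\kappa\dot\vartheta^2, \tag{19}
\]
where
\[
\begin{gathered}
\tau=\frac{20m^2+12m+13}\Delta,\qquad \kappa=\frac{(4m^2-1)(18m^2+4m-7)}\Delta,\\
\nu-\tau=\frac{(2m-1)(148m^2+64m-77)}{(2m+1)\Delta}.
\end{gathered}
\]
All three are positive for $m\ge\frac52$. The first integrals of (19) are
\[
\dot\vartheta=C_1e^{-\nu\ell},\qquad \dot\ell^2=C_2e^{-2\tau\ell}-\frac{\kappa C_1^2}{\nu-\tau}e^{-2\nu\ell}. \tag{20}
\]
As $t\downarrow t_0$ we have $Z\cdot Z\to0$, so $\operatorname{Re}\ell\to-\infty$.

Suppose that $C_1\ne0$. By (20) the square of the derivative of $e^{\nu\ell}$ tends to $-\nu^2\kappa C_1^2/(\nu-\tau)\neq0$. Hence $e^{\nu\ell}$ is asymptotic to a non-zero multiple of $t-t_0$. The logarithmic derivatives of $Q\pm iR$, multiplied by $t-t_0$, then have finite limits $s_\pm$, with
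\[
(s_+-s_-)^2=\frac{4(\nu-\tau)}{\nu^2\kappa}=1-\frac{14(m-1)^2}{9(18m^2+4m-7)}. \tag{21}
\]
For a smooth function such a finite limit is its order of vanishing, which is an integer. But (21) lies strictly between 0 and 1.

Therefore $C_1=0$. Now (19) shows that $e^{\tau\ell}$ is linear in $t$, so that
\[
Z\cdot Z=C_3(t-t_0)^{2/\tau},\qquad C_3\ne0. \tag{22}
\]
This has no further zero, so every maximal interval extends to $v_*$. There is thus only one, and $Z\cdot Z=0$ for all $t\le t_0$. A smooth function cannot vanish on one side of $t_0$ and equal (22) on the other. This is the required contradiction, and we have proved:

\medskip
\textbf{Theorem 1.} \emph{Let a non-zero incoming linear wave have finitely many multipoles, the highest of order $L$, and let the field be flat before it arrives. Whatever radiation is added in the higher approximations, the part of the third approximation of multipole order $3L$ has a tail on every interval of $v$ later than $v_0$.}

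\medskip\noindent\emph{The field behind a pulse.}
Suppose now, as in [1], that the moments of $g_1$ vanish for $v\ge v_2$. Suppose also that on some later interval of $v$ there is a Killing vector $\xi_0+\lambda\xi_1+\cdots$, where $\xi_0=a^0\partial_t+\mathbf a\cdot\nabla$ is a non-zero translation. This is what we mean by a stationary final state. It includes the Schwarzschild and Kerr fields, at rest or in motion.

Since $g_1=0$ there, $g_2$ and $g_3$ satisfy the linear equations and $\xi_1$ is a Killing vector of $g_0$. Apply $\mathcal R$ to Killing's equation at order $\lambda^3$. This gives
\[
\Lie_{\xi_0}\mathcal R(g_3)=-\Lie_{\xi_1}\mathcal R(g_2),
\]
and the right side terminates by (III). So each component $\Phi$ of $\mathcal R(g_3)$ satisfies $\Box\Phi=0$, and $\xi_0\Phi$ terminates.

By (3) with $S=0$, the terms of $\Phi$ with $n\ge l+2$ form a solution $\Phi^*$ by themselves. Moreover a solution terminates exactly when it has no such terms. Suppose that $\Phi^*\ne0$. Let $r^{-n}$ be its leading power, and let $y(\mathbf n)$ be the harmonic of highest order $l\le n-2$ in the leading coefficient. We use (3) to find the $r^{-n-1}$ coefficient of $\xi_0\Phi^*$.

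If $\mathbf a=0$, its part of order $l$ is $a^0(n+l)(n-l-1)y/2n$. If $\mathbf a\ne0$, its part of order $l+1$ is that of
\[
-\frac{(n+l)(n+l+1)}{2n}\,(\mathbf a\cdot\mathbf n)\,y .
\]
In each case this part is non-zero, and its multipole order is at most $n-1$. So $\xi_0\Phi^*$ has a tail, whereas $\xi_0(\Phi-\Phi^*)$ has none. This is impossible. Hence $\Phi^*=0$ and $g_3$ terminates, contrary to Theorem 1.

\medskip
\textbf{Theorem 2.} \emph{If the linear wave of Theorem 1 is a pulse, the field behind it is not stationary at order $\lambda^3$, whatever radiation is added in the higher approximations.}
\medskip

For the wave (8) the tail is calculated in the Appendix. Put $s=\sin\theta$. \emph{For $v\ge v_2$, the terms of multipole order 6 in the $\lambda^3$ coefficient of $B$ are, from $r^{-8}$ onwards,}
\[
\frac{s^2(33s^4-48s^2+16)}{33}\sum_{n\ge8}\frac{n-2}{54912\,r^n}\binom{n+5}5\int_{v_1}^{v_2}\Big(\frac{v-v'}2\Big)^{n-8}h\,(5h\ddot h-4\dot h^2)\,dv' . \tag{23}
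\]
The series converges for $2r>v-v_1$. Apart from the angular factor, its first term is $-\frac{63}{32}r^{-8}\int h\dot h^2\,dv$. That integral vanishes for some wave forms, but by Theorem 1 the whole series vanishes only if $h=0$.

\section{Conclusion}

The stationary field found in [1] belongs to the second approximation alone. \emph{For every wave with finitely many multipoles the third approximation has a tail, and no weak pulse of this kind joins flat space to a stationary field.} The obstruction is the cubic expression (17), which cannot vanish on a smooth wave that starts from zero.

The proof uses only the field equations and the expansion at past null infinity. The Laurent series about $r=0$ is an algebraic device, and nothing is assumed about the physical centre. The result therefore holds whether the wave is absorbed by a singularity there, as in [1], or passes through. Sufficiently weak regular data are known to disperse [17], in agreement with [2]. Replacing $v$ by $-u$ gives the corresponding statement for outgoing waves which leave flat space behind them.

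We have not treated linear waves with infinitely many multipoles. Nor do our theorems exclude strong-field solutions that lie on no smooth family through flat space.

\section*{Appendix}

We derive (23) directly from Bondi's equations [3], without using the reduction of Section 6. Here $u=-v$ and a dot means $d/du$. Bondi's functions are defined by
\[
B=e^{2\gamma},\quad F=-e^{2\beta},\quad G=-rUe^{2\gamma},\quad D=r^{-1}Ve^{2\beta}-r^2U^2e^{2\gamma}.
\]
At order $\lambda^p$ we keep only the highest power $s^{2p}$, which fixes the multipole of order $2p$. We may then replace $\partial_\theta$ by $E\cot\theta$ and $\cot^2\theta$ by $-1$, where the operator $E$ multiplies terms of order $\lambda^p$ by $2p$. We also remove a factor $\cot\theta$ from $U$. With $\Pi=r^4e^{2(\gamma-\beta)}U_r$, the main equations become
\begin{align*}
\beta_r&=\tfrac12r\gamma_r^2,\qquad \Pi_r=2r^2\big[E\beta_r-2r^{-1}E\beta-(E+2)\gamma_r+2\gamma_rE\gamma\big],\\
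V_r&=-\tfrac12r^{-2}(E+1)(r^4U)_r+e^{2(\beta-\gamma)}\big[\tfrac14r^{-4}\Pi^2+1+E(E+1)\beta\\
&\qquad-E(E+3)\gamma+(E\beta)^2+2(E\gamma)(E\gamma-E\beta)\big],\\
4r(r\gamma)_{ur}&=\big[2rV\gamma_r+r^2(2UE\gamma+(E-1)U)\big]_r+2r^2(E+1)(U\gamma_r)\\
&\qquad-e^{2(\beta-\gamma)}\big[\tfrac12r^{-4}\Pi^2+2(E\beta)^2+2E(E-1)\beta\big].
\end{align*}
Put $q=s^2h/4$. The linear wave is
\begin{gather*}
\gamma_1=qr^{-3}+\ddot qr^{-1},\qquad U_1=6qr^{-4}+8\dot qr^{-3}-4\ddot qr^{-2},\\
V_1=6qr^{-2}+12\dot qr^{-1}+12\ddot q .
\end{gather*}
In the higher approximations we need only the three most singular powers of $r$. At second order these are
\begin{align*}
\beta_2&=-\tfrac34(q^2r^{-6}+q\ddot qr^{-4}),\\
\gamma_2&=14q^2r^{-6}+(\tfrac{115}4q\ddot q-15\dot q^2)r^{-4},\\
U_2&=30q^2r^{-7}-8q\dot qr^{-6}+(132q\ddot q-72\dot q^2)r^{-5},\\
V_2&=\tfrac{15}2q^2r^{-5}-62q\dot qr^{-4}+(195q\ddot q-138\dot q^2)r^{-3}.
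\end{align*}
We have used the free linear wave of multipole order 4 to remove the $r^{-5}$ term of $\gamma_2$. The solution in [1] makes another choice. By Section 5 this changes $g_3$ only by a terminating field, which has no terms of multipole order 6 beyond $r^{-7}$ once the pulse has passed.

At third order
\[
\beta_3=-28q^3r^{-9}-\tfrac17(429q^2\ddot q-180q\dot q^2)r^{-7},
\]
and the part of $U_3$ that does not involve $\gamma_3$ is
\[
-84q^3r^{-10}-\tfrac{220}3q^2\dot qr^{-9}-\tfrac17(2026q^2\ddot q-984q\dot q^2)r^{-8}.
\]
With $\gamma_3=\sum\Gamma_nr^{-n}$, the last of Bondi's equations gives, for $n\ge7$,
\[
4n\dot\Gamma_{n+1}=\frac{2n(n-1)(n+6)(7-n)}{(n-2)(n+1)}\Gamma_n-T_n, \tag{24}
\]
where $T_n=0$ for $n>9$ and
\[
T_9=-6840q^3,\qquad T_8=-\tfrac{18256}3q^2\dot q,\qquad T_7=5022q^2\ddot q+8280q\dot q^2 .
\]
Solving downwards, we obtain $\tilde\Gamma_9=\frac{665}6q^3$ and $\tilde\Gamma_8=-\frac{1098}7q^2\dot q$. The equation with $n=7$ then reads
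\[
\frac d{du}(\Gamma_8-\tilde\Gamma_8)=\tfrac92\,q\,(4\dot q^2-5q\ddot q), \tag{25}
\]
and the right side is proportional to (18) with $R=0$.

For $n\ge8$ the differences $\Gamma_n-\tilde\Gamma_n$ satisfy (24) without its source. Integrating repeatedly from $v=v_1$ gives
\[
\Gamma_n-\tilde\Gamma_n=\frac{3(n-2)(n+5)!\,8!}{4\,n!\,13!}\int_{v_1}^v\Big(\frac{v-v'}2\Big)^{n-8}q\,(5q\ddot q-4\dot q^2)\,dv' .
\]
For $v\ge v_2$ we have $\tilde\Gamma_n=0$, and the $\lambda^3$ coefficient of $B$ is $2\gamma_3$. Substituting $q=s^2h/4$, and completing $s^6$ to the associated Legendre function $P_6^2$, we arrive at (23).

\section*{References}
\noindent
{[1]} Bonnor W B and Piper M S 1996 Implosion of quadrupole gravitational waves, arXiv:gr-qc/9610015\\
{[2]} Abrahams A M and Evans C R 1992 \emph{Phys. Rev.} D \textbf{46} R4117\\
{[3]} Bondi H, van der Burg M G J and Metzner A W K 1962 \emph{Proc. Roy. Soc.} A \textbf{269} 21\\
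{[4]} Papapetrou A 1969 \emph{Ann. Inst. H. Poincar\'e} A \textbf{11} 57\\
{[5]} Bonnor W B and Rotenberg M A 1966 \emph{Proc. Roy. Soc.} A \textbf{289} 247\\
{[6]} Couch W E, Torrence R J, Janis A I and Newman E T 1968 \emph{J. Math. Phys.} \textbf{9} 484\\
{[7]} Hunter A J and Rotenberg M A 1969 \emph{J. Phys.} A \textbf{2} 34\\
{[8]} Blanchet L and Damour T 1988 \emph{Phys. Rev.} D \textbf{37} 1410\\
{[9]} Blanchet L 1998 \emph{Class. Quantum Grav.} \textbf{15} 89, arXiv:gr-qc/9710037\\
{[10]} Rostworowski A 2026 Nonlinear gravitational tails, arXiv:2612.00198; see also arXiv:2612.11693\\
{[11]} Luk J and Oh S-J 2024 arXiv:2404.02220\\
{[12]} Sachs R K 1962 \emph{Proc. Roy. Soc.} A \textbf{270} 103\\
{[13]} Wald R M 1978 \emph{Phys. Rev. Lett.} \textbf{41} 203\\
{[14]} Thorne K S 1980 \emph{Rev. Mod. Phys.} \textbf{52} 299\\
{[15]} Blanchet L, Comp\`ere G, Faye G, Oliveri R and Seraj A 2020 arXiv:2011.10000\\
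{[16]} Geroch R 1971 \emph{J. Math. Phys.} \textbf{12} 918\\
{[17]} Christodoulou D and Klainerman S 1993 \emph{The Global Nonlinear Stability of the Minkowski Space} (Princeton University Press)

\end{document}
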